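# Harmonic majorants on comb-like domains and other enlargements of a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pres proved that a comb-like domain around a circular cylinder carries a harmonic majorant of the cylinder's exponential harmonic function if and only if its gaps are square summable, provided that nearby gaps are comparable. We remove all hypotheses on the gaps and allow every Lipschitz cross-section. For rougher cross-sections with thick complement we find the correct criterion, which can be different. When the series diverges, we determine the resulting correction to the decay of the Green function. These results follow from an energy criterion for general domains containing a cylinder.

## 1. Introduction

Let $N=d+1\ge2$, and write $X=(x,t)\in\mathbb R^d\times\mathbb R$. Let $D\subset\mathbb R^d$ be a bounded domain with first two Dirichlet eigenvalues $\alpha^2<\alpha_2^2$. Let $\phi$ be its positive first eigenfunction, normalized in $L^2$ and extended by zero. Put
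$$U=D\times\mathbb R,\qquad h(x,t)=e^{\alpha t}\phi(x).$$
Throughout, $\Omega\supset U$ is a domain with Green function $G$, normalized by $-\Delta G(X,\cdot)=\delta_X$. We study the property

**(M)** *There is a positive harmonic function on $\Omega$ that majorizes $h$ on $U$.*

We also fix $X_0\in\Omega$ and $x_0\in D$, and study
$$\Lambda(t)=\log\big(e^{\alpha t}G(X_0,(x_0,t))\big)\qquad(t\to+\infty).$$

Given $0\le a_1<a_2<\dots\to\infty$, the associated *comb* and its gaps are
$$\Omega=\mathbb R^N\setminus\bigcup_n(\mathbb R^d\setminus D)\times\{a_n\},\qquad \delta_n=a_{n+1}-a_n .$$

### Previous results

To my knowledge, the best result for combs with $N\geq3$ is that of Pres [P]. She assumes that $D$ is the unit ball, that $\delta_n\to0$, and that for some $\nu>1$
$$\nu^{-1}\le\delta_k/\delta_j\le\nu\quad\text{whenever } |a_k-a_j|<4.\tag{1.1}$$
She proves that a majorant vanishing on $\partial\Omega$ exists if and only if $\sum\delta_n^2<\infty$, and that it can be chosen minimal.

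She also notes that necessity does not use (1.1), and that for sufficiency one may first delete teeth. Deleting teeth does not cover the general case. For example, suppose each $[j,j+1]$ contains one gap of length $1/j$ and otherwise gaps of length at most $j^{-2}$. Then $\sum\delta_n^2<\infty$, but no subsequence of $(a_n)$ satisfying (1.1) has square summable gaps.

For simply connected plane domains, (M) is a case of the angular derivative problem. Plane combs were treated by Rodin and Warschawski [RW] and Jenkins [J]. Criteria in terms of Lipschitz approximation are due to Burdzy [B], Rodin and Warschawski, and Sastry (see [S]). I claim no novelty for the existence criteria below in the simply connected planar case. Ghergu and Pres [GP] treated a different class, where the complement of $\Omega$ lies in the surface of a circular cylinder.

### New results

Using the unitary Fourier transform, define
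$$\Psi(\delta)=\int_{\mathbb R^d}\min(1,\delta^2|\xi|^2)\,|\xi|^2|\hat\phi(\xi)|^2\,d\xi .$$
This function is increasing and bounded, and $\Psi(0+)=0$. Say that $D$ has *thick complement* if $|B(x,r)\setminus D|\ge cr^d$ for all $x\in\partial D$ and $0<r\le1$. Lipschitz domains have thick complement.

**Theorem 1.** *Let $\Omega$ be a comb, with no assumption on its gaps.*

(a) *For every $D$, we have* (M) $\Rightarrow\sum\delta_n\Psi(\delta_n)<\infty\Rightarrow\sum\delta_n^2<\infty$.

(b) *If $D$ has thick complement, then* (M) *holds if and only if $\sum\delta_n\Psi(\delta_n)<\infty$. In that case the least majorant is minimal and vanishes continuously on $\partial\Omega$. If the series diverges and $\delta_n\to0$, then $\Lambda(t)\asymp\sum_{a_n<t}\delta_n\Psi(\delta_n)$.*

(c) *If $D$ is Lipschitz, then $\Psi(\delta)\asymp\delta$ for $\delta\le1$. Thus* (M) *holds if and only if $\sum\delta_n^2<\infty$.*

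(d) *If $D$ is the unit ball, $\delta_n\to0$ and $\sum\delta_n^2=\infty$, then*
$$\Lambda(t)\le\Big(\frac{\alpha\log2}{\pi}+o(1)\Big)\sum_{a_n<t}\delta_n^2,$$
*with equality if $\delta_{n+1}/\delta_n\to1$.*

Thickness alone does not suffice in (c). For each $\varepsilon>0$, even the condition $\sum\delta_n^{1+\varepsilon}<\infty$ can fail to imply (M); see §8.

For the general theorem, note that $\mu=\Delta\phi+\alpha^2\phi$ is a positive measure on $\partial D$ (see §2). For smooth $D$ it equals $|\nabla\phi|\,d\sigma$, where $\sigma$ is surface measure. Put $m=\mu\otimes dt$. For an interval $I$, define
$$\mathcal E(I)=\sup\Big\{\Big(\int_{\partial D\times I}v\,dm\Big)^2: v\in C_c^\infty(\Omega),\ \int(|\nabla v|^2+v^2)\le1\Big\}.$$
Write $\mathcal E(t)=\mathcal E((0,t))$ and $e_j=\mathcal E((j,j+1))$. The following condition says that $\Omega\setminus U$ is eventually narrower than $U$ in the spectral sense.

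**(G)** *There are $\beta>\alpha$ and $T_0$ such that $\|\nabla v\|_2\ge\beta\|v\|_2$ for every $v\in H_0^1(\Omega)$ that vanishes a.e. on $U\cup\{t<T_0\}$.*

**Theorem 2.** *Let $D$ be any bounded domain and $\Omega\supset U$ any Greenian domain.*

(a) (M) *implies $\mathcal E(\infty)<\infty$.*

(b) *If* (G) *holds and $\mathcal E(\infty)<\infty$, then* (M) *holds. The least majorant $u$ is minimal, tends to $0$ at every finite regular boundary point, and satisfies*
$$\lim_{t\to\infty}e^{\alpha t}G(X_0,(x_0,t))=\frac{u(X_0)\phi(x_0)}{2\alpha}.$$

(c) *If* (G) *holds, $e_j\to0$ and $\mathcal E(\infty)=\infty$, then $\Lambda(t)\sim\mathcal E(t)/(2\alpha)$.*

The threshold $\alpha$ in (G) cannot be lowered; see §8.

The complement of $\Omega$ is *uniformly fat* if $\operatorname{cap}(\overline B(Y,r)\setminus\Omega,B(Y,2r))\ge cr^{N-2}$ for all $Y\notin\Omega$ and $r>0$.

**Theorem 3.** (a) *Let $D$ be of class $C^2$, and let $\Omega\supset U$ have uniformly fat complement. Put $\rho=\min(1,\operatorname{dist}(\cdot,\mathbb R^N\setminus\Omega))$. Then $\mathcal E(\infty)<\infty$ if and only if $\int_{\partial D\times(0,\infty)}\rho\,d\sigma<\infty$. This condition is therefore necessary for* (M), *and sufficient under* (G).

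(b) *Let $D$ be the unit ball and $\Omega=\{|x|<1+q(t)\}$, where $q:\mathbb R\to[0,\infty]$ is lower semicontinuous and $q\not\equiv\infty$. Then* (M) *holds if and only if*
$$\int_0^\infty\inf_{s}\big(q(s)+|t-s|\big)\,dt<\infty .$$

Part (b) includes combs with arbitrary aperture radii $1+q(a_n)$. Pres's combs are the case where $q=0$ on $\{a_n\}$ and $q=\infty$ elsewhere.

The method is to project a Green potential onto $\phi$, which gives an ordinary differential equation, and to control the remainder by exponential weights in the manner of Agmon [Ag]. The quantity $\mathcal E$ is analogous to the thin torsional rigidity used for eigenvalue perturbations by Abatangelo and Ognibene [AO]. Standard potential theory is used as in [AG].

## 2. Preliminaries

Write $H=H^1_0(\Omega)\subset H^1(\mathbb R^N)$, with $H^1$ norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Recall that if $v\in H$, $v_1\in H^1(\mathbb R^N)$ and $0\le v_1\le|v|$, then $v_1\in H$. Put
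$$I_j=(j,j+1),\qquad S_j=\mathbb R^d\times(j-1,j+2).$$

### The measure $\mu$

For $w\in H^1(\mathbb R^d)$ we have
$$\mu(w)=\int_D(\alpha^2\phi w-\nabla\phi\cdot\nabla w).$$
This functional vanishes on $H^1_0(D)$, so $\mu(\phi)=0$. For $0\le w\in C_c^\infty$, test the eigenvalue equation with $w\min(\phi/\varepsilon,1)$ and let $\varepsilon\to0$. This gives $\mu(w)\ge0$, so $\mu$ is a positive measure on $\partial D$. Moreover,
$$w\ge0,\quad\mu(w)=0\quad\Longrightarrow\quad w|_D\in H^1_0(D).\tag{2.1}$$
Indeed, write $w|_D=w_0+k$ with $w_0\in H_0^1(D)$ and $k$ harmonic. Then $k\ge0$ by the weak maximum principle, and $\mu(w)=\alpha^2\int_D\phi k$.

### The energy

For a function $v$ on $\mathbb R^N$ put
$$f_v(t)=\int v(x,t)\phi(x)\,dx,\qquad p_v(t)=\mu(v(\cdot,t)).$$
Then $\|p_v\|_{L^2(\mathbb R)}\le C\|v\|$ and $|p_v|\le p_{|v|}$.

For $\eta\in L^2(\mathbb R)$, define $w_\eta\in H$ and the seminorm $[\eta]$ by
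$$\langle w_\eta,v\rangle=\int\eta\,p_v\,dt\quad(v\in H),\qquad[\eta]=\|w_\eta\|.$$
Thus $\mathcal E(I)=[1_I]^2$ for bounded $I$, and $[\eta]\le C\|\eta\|_2$. If $\eta\ge0$, testing with $w_\eta^-$ shows that $w_\eta\ge0$.

Multiplying $|v|$ by a cutoff in $t$ gives the first inequality below, and Cauchy–Schwarz then gives the second:
$$\int_{I_j}|p_v|\le C\sqrt{e_j}\,\|v\|_{H^1(S_j)},\qquad[\eta]^2\le C\sum_je_j\sup_{I_j}\eta^2.\tag{2.2}$$
In particular, $\sum_{j\ge0}e_j<\infty$ implies $\mathcal E(\infty)<\infty$. Conversely, let $w_j=w_{1_{I_j}}$. Since $\langle w_j,w_k\rangle=\int_{I_j}p_{w_k}\ge0$, we have $\sum_{j=0}^{n-1}e_j\le\mathcal E(n)\le\mathcal E(\infty)$. Hence
$$\mathcal E(\infty)<\infty\iff\sum_{j\ge0}e_j<\infty.\tag{2.3}$$

### Green potentials

Let $F\ge0$ be bounded, compactly supported in $\mathbb R^N$, and not a.e. zero on $\Omega$. Let $g=\int_\Omega G(\cdot,Y)F(Y)\,dY$, extended by zero. This function is bounded, and it is positive on $\Omega$.

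Exhaust $\Omega$ by smooth bounded domains $\Omega_k$. The corresponding potentials $g_k\in H_0^1(\Omega_k)$ increase to $g$, and $\int|\nabla g_k|^2=\int Fg_k\le C$. Thus $\nabla g_k\rightharpoonup\nabla g$ in $L^2$, and
$$\int\nabla g\cdot\nabla v=\int Fv\qquad(v\in H).\tag{2.4}$$

Write $f=f_g>0$ and $p=p_g\ge0$. Testing (2.4) with $\eta(t)\phi(x)$ gives $-f''+\alpha^2f=p+f_F$. Since $f$ is bounded,
$$f(t)=\frac1{2\alpha}\int e^{-\alpha|t-s|}(p+f_F)(s)\,ds,\qquad\text{and so}\qquad|f'|\le\alpha f.\tag{2.5}$$

We have $\Delta h=e^{\alpha t}m$, so $h$ agrees a.e. with a subharmonic function on $\mathbb R^N$. We use this representative. It vanishes quasi-everywhere off $U$, since $\eta(t)h\in H_0^1(U)$ for $\eta\in C_c^\infty(\mathbb R)$. On $\Omega$ put
$$u=h+G(e^{\alpha t}m|_\Omega).$$
By the Riesz decomposition theorem, (M) holds exactly when $u\not\equiv\infty$, and then $u$ is the least harmonic majorant of $h$.

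Passing to the limit from the continuous functions $g_k$ shows that $\int_\Omega\eta g\,dm=\int\eta p\,dt$ for $\eta\in C_c(\mathbb R)$. Fubini's theorem, (2.5) and monotone convergence now give
$$\int_\Omega Fu=\int e^{\alpha t}(p+f_F)\,dt=2\alpha\lim_{t\to\infty}e^{\alpha t}f(t)\in(0,\infty].\tag{2.6}$$

## 3. Proof of Theorem 2(a)

Take $F$ compactly supported in $U\cap\{t<0\}$. By (M) and (2.6), $\int e^{\alpha t}p\,dt<\infty$.

Let $g_U\le g$ be the Green potential of $F$ in $U$. Expansion in the eigenfunctions of $D$ gives a constant $A>0$ with
$$\|g_U(\cdot,t)-Ae^{-\alpha t}\phi\|_{L^2(D)}\le Ce^{-\alpha_2t}\qquad(t>0).$$
Let $k\to\infty$ in the identity $\int_{I_j}p_{g_k}=\langle w_j,g_k\rangle$, and use (2.4). For $j\ge0$ we obtain
$$\int_{I_j}p=\int(F+g)w_j\ge\int_{D\times I_j}g_Uw_j\ge Ae^{-\alpha(j+1)}\int_{I_j}f_{w_j}-Ce^{-\alpha_2j}.$$

Since $\langle w_j,\eta(t)\phi\rangle=0$ for all $\eta\in H^1(\mathbb R)$, the function $f_{w_j}\in H^1(\mathbb R)$ solves
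$$-f_{w_j}''+(1+\alpha^2)f_{w_j}=p_{w_j}\ge0.$$
It is therefore the convolution of $p_{w_j}$ with a positive exponential kernel. In particular, $f_{w_j}\ge c\int_{I_j}p_{w_j}=ce_j$ on $I_j$. Hence
$$e_j\le C\int_{I_j}e^{\alpha t}p\,dt+Ce^{-(\alpha_2-\alpha)j}.$$
Sum over $j\geq 0$ and apply (2.3). ∎

## 4. Proof of Theorem 2(b)

Throughout §§4–5 we assume (G) and $e_j\to0$. By (2.3), this covers both parts (b) and (c).

### A spectral gap

**Lemma 4.** *There are $\gamma>\alpha$ and $T$ such that $\|\nabla v\|_2\ge\gamma\|v\|_2$ whenever $v\in H$, $f_v=0$, and $v=0$ on $\{t<T\}$.*

*Proof.* Fix $\alpha<\gamma<\gamma_1<\min(\beta,\alpha_2)$ and $L>0$. We first prove the inequality with $\gamma_1$ for those $v$ supported in $\{|x|\le L\}\times[s,s+L]$, when $s$ is large.

Suppose this fails along a sequence $s_n\to\infty$. Translate the offending functions by $-s_n$ in $t$ and normalize them. We get functions $v_n$ supported in a fixed compact set, with
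$$\|v_n\|_2=1,\qquad \|\nabla v_n\|_2\le\gamma_1,\qquad f_{v_n}=0.$$
Along a subsequence, $v_n\to v$ weakly in $H^1$ and strongly in $L^2$. By (2.2), $\int p_{|v_n|}\to0$. Hence $p_{|v|}=0$, and so $p_{v^\pm}=0$.

By (2.1), $v(\cdot,t)|_D\in H_0^1(D)$ for a.e. $t$. Therefore $v^{\rm in}=v1_U$ and $v^{\rm out}=v-v^{\rm in}$ belong to $H^1(\mathbb R^N)$, and $\nabla v^{\rm in}=1_U\nabla v$. Since $f_v=0$, we have $\|\nabla v^{\rm in}\|_2\ge\alpha_2\|v^{\rm in}\|_2$.

Let $\underline v_n$ and $\overline v_n$ be the minimum and maximum of $|v_n|$ and $|v^{\rm out}|$. After translating back, (G) applies to $\underline v_n$. Also $\underline v_n\to|v^{\rm out}|$ in $L^2$, and $\overline v_n\rightharpoonup|v|$ in $H^1$. Thus
$$
\begin{aligned}
\gamma_1^2&\ge\liminf\big(\|\nabla\underline v_n\|_2^2+\|\nabla\overline v_n\|_2^2-\|\nabla v^{\rm out}\|_2^2\big)\\
&\ge\beta^2\|v^{\rm out}\|_2^2+\|\nabla v^{\rm in}\|_2^2\ge\min(\beta,\alpha_2)^2,
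\end{aligned}
$$
a contradiction.

For general $v$ we use IMS localization. For large $L$, choose smooth cutoffs with
$$\chi_0(x)^2+\sum_k\chi_1(x)^2\zeta_k(t)^2=1.$$
We require that $\chi_0=0$ and $\chi_1=1$ on $D$, that $\chi_1$ is supported in $\{|x|\le L\}$, that each $\zeta_k$ is supported in an interval of length $L$, and that the squared gradients sum to at most $C/L^2$. Apply (G) to $\chi_0v$, and the first part of the proof to each $\chi_1\zeta_kv$. For large $T$, summation gives
$$\|\nabla v\|_2^2\ge(\gamma_1^2-C/L^2)\|v\|_2^2.$$
It remains to choose $L$ large. ∎

### The remainder estimate

Let $F,g,f,p$ be as in §2. We first check that
$$\sup_{j\ge T_0+1}\|g\|_{H^1(S_j)}<\infty.\tag{4.1}$$

Let $v=\chi(x)g_k$, where $\chi$ is smooth, vanishes on $D$, and equals $1$ for large $|x|$. Let $J\subset(T_0,\infty)$ be an interval of length $L$, and let $\zeta$ be the tent function of height one on $J$. With norms taken in $L^2(\mathbb R^d\times J)$, the one-dimensional Poincaré inequality and (G) give
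$$\|v\|_2\le C_0\|\zeta v\|_2+C_0L\|\partial_tv\|_2,\qquad\beta\|\zeta v\|_2\le\|\nabla v\|_2+\tfrac2L\|v\|_2,$$
where $C_0$ is absolute. Take $L=4C_0/\beta$ and absorb the last term. Since $g$ is bounded and $\|\nabla g_k\|_2\le C$, (4.1) follows on letting $k\to\infty$.

It follows also that $\theta(t)g\in H$ whenever $\theta$ is Lipschitz, vanishes for $t\leq T_0+1$, and decays exponentially together with $\theta'$.

Fix an integer $T\ge\max(0,T_0+1)$ such that Lemma 4 holds and $\operatorname{supp}F\subset\{t<T\}$. Put
$$r=g-f\phi,\qquad z=r/f,\qquad V=p/f=p_z\ge0 .$$
Then $f_r=0$. Suppose $v\in H$ vanishes for $t<T$, satisfies $f_v=0$, and has exponentially decaying norms $\|v\|_{H^1(S_j)}$. By (2.4) and the definition of $\mu$,
$$\int\nabla r\cdot\nabla v=-\int\nabla(f\phi)\cdot\nabla v=\int f\,p_v\,dt.\tag{4.2}$$

Fix $0<\varepsilon<\gamma-\alpha$, and set
$$\tilde e_j=e^{-2\varepsilon j}+\sum_{k\ge0}e^{-2\varepsilon|j-k|}e_k.$$
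Then $\tilde e_j\to0$, and $\sum\tilde e_j<\infty$ if $\sum e_j<\infty$.

**Lemma 5.** *For $j\ge T+2$, we have $\|z\|_{H^1(S_j)}^2+\int_{I_j}V\le C\tilde e_j$.*

*Proof.* Let $\zeta=\min(1,(t-T)^+)$ and
$$\theta(t)=\zeta(t)\,e^{-\varepsilon|t-j|}\min(1/f(t),M).$$
By (2.5), $|\theta'|\le(\alpha+\varepsilon)\theta$ for $t>T+1$. On $I_T$ we have $|\theta'|\le Ce^{-\varepsilon j}$, with $C$ independent of $j$ and $M$. Taking $v=\theta^2r$ in (4.2) and using (2.2), we get
$$\int|\nabla(\theta r)|^2-\int\theta'^2r^2=\int f\theta\,p_{\theta r}\le[f\theta]\,\|\theta r\|\le C\sqrt{\tilde e_j}\,\|\theta r\|.$$
By Lemma 4 and (4.1), the left side is at least $c\|\theta r\|^2-Ce^{-2\varepsilon j}$. Hence $\|\theta r\|^2\le C\tilde e_j$.

For large $M$ we have $\theta r=e^{-\varepsilon|t-j|}z$ on $S_j$, which proves the bound on $z$. The bound on $V=p_z$ follows from (2.2), since $e_j\le\tilde e_j$. ∎

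### The differential equation

Put
$$y=\alpha+f'/f=\big(\log(e^{\alpha t}f)\big)'\in[0,2\alpha].$$
We claim that $y(t)\to0$. Let $f^*(t)=\sup_{s\ge t}f(s)$. For $t>T$, (2.5) and Lemma 5 give
$$f'(t)+\alpha f(t)=\int_t^\infty e^{-\alpha(s-t)}V(s)f(s)\,ds=o(f^*(t)).\tag{4.3}$$
So for large $t$, we have $f'(s)<0$ at every $s\ge t$ where $f(s)>f^*(t)/2$. This forces $f^*(t)\le\max(f(t),f^*(t)/2)$, that is, $f^*(t)=f(t)$. Now (4.3) proves the claim.

For $t>T$ we have $y'=(2\alpha-y)y-V$. Therefore
$$\int_T^t(2\alpha-y)y=\int_T^tV+O(1),\qquad\log(e^{\alpha t}f(t))=\int_T^ty+O(1).\tag{4.4}$$

By Lemma 5 and $y\to0$, the harmonic functions $(x,s)\mapsto g(x,t+s)/f(t)$ converge to $e^{-\alpha s}\phi(x)$ in $L^2(D\times(-1,1))$, and hence locally uniformly. If $F$ is the normalized indicator of a small ball centred at $X_0$, the mean value property gives
$$G(X_0,(x_0,t))\sim f(t)\phi(x_0).\tag{4.5}$$

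### Existence

Suppose now that $\mathcal E(\infty)<\infty$. By Lemma 5, $\int_T^\infty V<\infty$. By (4.4) and $y\to0$, the function $e^{\alpha t}f$ is bounded. Thus (2.6) is finite for every $F$ allowed in §2. So (M) holds, and $u$ is integrable on every bounded subset of $\Omega$. The limit formula in Theorem 2(b) follows from (2.6) and (4.5).

### Boundary values

Let $u_k$ be the Poisson modification of $h$ in $\Omega_k$. These functions are subharmonic on $\mathbb R^N$, increase to $u$ on $\Omega$, and vanish quasi-everywhere off $\Omega$. They are bounded in $L^1_{\rm loc}(\mathbb R^N)$, hence locally uniformly bounded above. By the fundamental convergence theorem, their limit agrees quasi-everywhere with a subharmonic function $u^*$ on $\mathbb R^N$, and $u^*=u$ on $\Omega$.

At a regular boundary point $Y$, the complement of $\Omega$ is non-thin, so $u^*(Y)=0$. Upper semicontinuity then gives $u(X)\to0$ as $X\to Y$.

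### Minimality

First, $h$ is minimal on $U$. This is known (see [An2]), but here is a short proof. Let $k$ be harmonic on $U$ with $0\le k\le h$. The identity
$$\int|\nabla(k\psi)|^2=\int k^2|\nabla\psi|^2$$
extends from $\psi\in C_c^\infty(U)$ to all $\psi\in H_0^1(U)$ of bounded support, and shows that $k\psi\in H_0^1(U)$. Take $\psi=\eta(t)\min(n\phi,1)$ with $\eta\in C_c^\infty(\mathbb R)$. Then $k|\nabla\psi|\le C(\phi+|\nabla\phi|)$ uniformly in $n$, so $\eta k\in H^1_0(U)$.

Consequently, the coefficient $k_i(t)$ of $k(\cdot,t)$ along a normalized Dirichlet eigenfunction with eigenvalue $\alpha_i^2$ satisfies $k_i''=\alpha_i^2k_i$. Also $|k_i|\le e^{\alpha t}$ on $\mathbb R$. Hence $k$ is a multiple of $h$.

Now let $u=u_1+u_2$, with $u_1,u_2\ge0$ harmonic on $\Omega$. The greatest harmonic minorant of $\min(h,u_1)$ on $U$ equals $ch$ for some $c\in[0,1]$, and it majorizes $h-u_2$. So $u_1\ge ch$ and $u_2\ge(1-c)h$. Since $u$ is the least majorant, $u_1\ge cu$ and $u_2\ge(1-c)u$. Adding these shows that $u_1=cu$. ∎

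## 5. Proof of Theorem 2(c)

**Lemma 6.** *For every $\varepsilon>0$ there is $S$ such that $\|w_\eta\|_2\le\varepsilon\|w_\eta\|$ for all $0\le\eta\in L^2(\mathbb R)$ supported in $[S,\infty)$.*

*Proof.* Write $w=w_\eta$. Take a smooth partition $\sum_Q\chi_Q^2=1$, with $\chi_Q\ge0$, subordinate to a lattice of cubes $Q$ of side $L\geq1$ with bounded overlap. We may assume $|\nabla\chi_Q|\le A/L$, where $A=A(N)$. For $v\in H$, comparison of $\langle\chi_Qw,v\rangle$ with $\langle w,\chi_Qv\rangle$ gives
$$\langle\chi_Qw,v\rangle\le\int\eta\,p_{\chi_Qv}+\frac AL\|w\|_{H^1(Q)}\|v\|.\tag{5.1}$$
It suffices to prove, for fixed $L$ and large $S$, that every $Q$ satisfies
$$\|\chi_Qw\|_2\le\frac{2A}L\|w\|_{H^1(Q)}.\tag{5.2}$$
The lemma then follows by summing squares and choosing $L$ large.

If $Q$ misses $\overline D\times[S,\infty)$, take $v=\chi_Qw$ in (5.1). Suppose (5.2) fails for some of the remaining cubes along a sequence $S\to\infty$. Translate the corresponding functions $\chi_Qw/\|w\|_{H^1(Q)}$ in $t$ into a fixed compact set, and call them $v_n\geq0$. Along a subsequence, $v_n\to v$ weakly in $H^1$ and strongly in $L^2$. Then $\|v\|_2\ge2A/L$, and $p_v=0$ by (2.2).

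Test (5.1) with $\underline v_n=\min(v_n,v)$, translated back. The first term on the right vanishes, because $0\le\underline v_n\le v$ and $p_v=0$. Thus
$$\|\underline v_n\|^2+\langle(v_n-v)^+,v\rangle=\langle v_n,\underline v_n\rangle\le\frac AL\|\underline v_n\|.$$
Since $(v_n-v)^+\rightharpoonup0$ in $H^1$ and $\underline v_n\to v$ in $L^2$, we get $\|v\|_2\le A/L$. This is a contradiction. ∎

By (4.4), (4.5) and $y\to0$, it remains to prove that
$$\int_T^\tau V\sim\mathcal E(\tau)\qquad(\tau\to\infty).\tag{5.3}$$

Put $\kappa=f'/f=y-\alpha$, and consider the bounded bilinear form
$$B(a,v)=\int\nabla(fa)\cdot\nabla(v/f)=\int\big(\nabla a\cdot\nabla v+\kappa(a\,\partial_tv-v\,\partial_ta)-\kappa^2av\big).$$
Since $|\kappa|\le\alpha$, we have $B(v,v)\ge c\|v\|^2$ for the functions $v$ of Lemma 4.

Fix $0<\varepsilon<1$. Choose $S\ge T+2$ so that Lemma 6 holds and $y\le\varepsilon$ on $[S-1,\infty)$. Let $\eta$ be the trapezoidal function that equals $1$ on $[S+1,\tau]$ and $0$ outside $[S,\tau+1]$. Put $w=w_\eta$. For fixed $S$,
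$$\|w\|=\sqrt{\mathcal E(\tau)}+O(1).$$
The constants $C$ below do not depend on $\varepsilon$, $S$ or $\tau$.

Let $\zeta=\min(1,(t-S+1)^+)$ and $\tilde w=\zeta(w-f_w\phi)$. The identities $\langle w,(1-\zeta)^2w\rangle=0$ and $\langle w,f_w\phi\rangle=0$ give
$$\|(1-\zeta)w\|^2=\int\zeta'^2w^2,\qquad\|f_w\phi\|^2=\int f_wp_w\le C\|w\|_2\|w\|.$$
By Lemma 6, therefore,
$$\|w-\tilde w\|\le C\sqrt\varepsilon\,\|w\|.\tag{5.4}$$

The function $v=\eta z-\tilde w$ satisfies the hypotheses of Lemma 4. By (4.2), $B(z,\eta v)=\int\eta p_v=\langle w,v\rangle$. Hence Lemma 5 gives
$$|B(\eta z,v)-\langle w,v\rangle|=\Big|\int\eta'(z\,\partial_tv-v\,\partial_tz-2\kappa zv)\Big|\le C\|v\|.$$
Next, integration by parts gives $\int\kappa v\,\partial_tw=\int yv\,\partial_tw+\alpha\int w\,\partial_tv$. By Lemma 6 and the bound on $y$,
$$|B(w,v)-\langle w,v\rangle|\le C\varepsilon\|w\|\|v\|.$$
Together with (5.4), these estimates show that
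$$c\|v\|^2\le B(v,v)\le C(1+\sqrt\varepsilon\|w\|)\|v\|.$$
Thus $\|\eta z-w\|\le C(1+\sqrt\varepsilon\|w\|)$. Since $\int\eta^2V=\langle w,\eta z\rangle$, we conclude that
$$\Big|\int\eta^2V-\|w\|^2\Big|\le C\|w\|+C\sqrt\varepsilon\,\|w\|^2.$$
Let $\tau\to\infty$ and then $\varepsilon\to0$. This proves (5.3). ∎

## 6. Proof of Theorem 1

### The function $\Psi$

For $0<\delta\le1$, let
$$\Phi(\delta)=\sup_{0\ne w\in H^1(\mathbb R^d)}\frac{\mu(w)^2}{\int(|\nabla w|^2+\delta^{-2}w^2)}=\int\frac{(|\xi|^2-\alpha^2)^2}{|\xi|^2+\delta^{-2}}|\hat\phi|^2\,d\xi.$$
Then $\Phi\asymp\Psi$ on $(0,1]$. Indeed, the two integrands are comparable on $\{|\xi|\ge2\alpha\}$, and both integrals over $\{|\xi|<2\alpha\}$ are comparable to $\delta^2$.

**Lemma 7.** *For every $D$, we have $\Psi(\delta)\ge c\min(\delta,1)$. For Lipschitz $D$, we also have $\Psi(\delta)\le C\delta$.*

*Proof.* The lower bound is a regularized form of the Rellich–Pohozaev identity. Let $\phi_\delta$ be the convolution of $\phi$ with the probability density $c_d\delta^{-d}e^{-|x|/\delta}$. Then $\phi_\delta\in C^1$ and $|\nabla\phi_\delta|\le\phi_\delta/\delta$. Also $\hat\phi_\delta=k_\delta\hat\phi$, where $k_\delta=(1+\delta^2|\xi|^2)^{-(d+1)/2}$. Since $\mu(\phi)=0$,
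$$\mu(\phi_\delta)=\int(|\xi|^2-\alpha^2)(1-k_\delta)|\hat\phi|^2\le C\Psi(\delta).$$

Let $A=x\cdot\nabla+d/2$. Since $\mu$ is positive and compactly supported,
$$|\mu(A\phi_\delta)|\le C\delta^{-1}\mu(\phi_\delta)\le C\Psi(\delta)/\delta\qquad(\delta\le1).$$
On the Fourier side, $A$ acts as $-(\xi\cdot\nabla+d/2)$. Put $P=\alpha^2-|\xi|^2$. Taking real parts and integrating by parts, we find
$$
\begin{aligned}
\mu(A\phi_\delta)&=-\int P(\xi\cdot\nabla k_\delta)|\hat\phi|^2-\tfrac12\int Pk_\delta\operatorname{div}(\xi|\hat\phi|^2)\\
&=-\int\big(|\xi|^2k_\delta+\tfrac12P\,\xi\cdot\nabla k_\delta\big)|\hat\phi|^2 .
\end{aligned}
$$
These steps are justified because $\phi$ and $x_i\phi$ belong to $H^1$. The functions $\xi\cdot\nabla k_\delta$ are uniformly bounded and tend to zero pointwise. So $\mu(A\phi_\delta)\to-\alpha^2$ as $\delta\to0$. This proves the lower bound for small $\delta$, and monotonicity gives the rest.

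If $D$ is Lipschitz, a theorem of Nečas says that a function in $H_0^1(D)$ with Laplacian in $L^2(D)$ has normal derivative in $L^2(\partial D)$ [Mc, Theorem 4.24]. With the trace inequality, this gives
$$\mu(w)^2\le C\int_{\partial D}w^2\,d\sigma\le C\delta\int(|\nabla w|^2+\delta^{-2}w^2)\qquad(\delta\le1).$$
Hence $\Phi(\delta)\le C\delta$. ∎

### Part (a)

Write $J_n=(a_n,a_{n+1})$ and $\bar\delta_n=\min(\delta_n,1)$. Choose an extremal function $\psi_n$ for $\Phi(\bar\delta_n)$, scaled so that
$$\mu(\psi_n)=\int(|\nabla\psi_n|^2+\bar\delta_n^{-2}\psi_n^2)=\Phi(\bar\delta_n).$$
The function
$$v=\sum_{n\le k}\psi_n(x)\sin\big(\pi(t-a_n)/\delta_n\big)1_{J_n}(t)$$
belongs to $H$. Both $\int p_v$ and $\|v\|^2$ are comparable to $\sum_{n\le k}\delta_n\Phi(\bar\delta_n)$. Therefore
$$\mathcal E(a_{k+1})\ge c\sum_{n\le k}\delta_n\Psi(\delta_n).\tag{6.1}$$
Theorem 2(a) and Lemma 7 now prove (a).

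### Parts (b) and (c)

Either convergence of the series or the hypothesis of the divergent case gives $\delta_n\to0$, so we assume this. Functions in $C_c^\infty(\Omega)$ vanish on the teeth. By density, every $v\in H$ thus satisfies
$$\int_{(\mathbb R^d\setminus D)\times J_n}v^2\le\frac{\delta_n^2}{\pi^2}\int_{\mathbb R^d\times J_n}|\partial_tv|^2.\tag{6.2}$$
In particular, (G) holds.

For $\delta\le1$, cover the $\delta$-neighbourhood of $\partial D$ by balls $B$ of radius $2\delta$, centred on $\partial D$ and with bounded overlap. Thickness and the Poincaré inequality give
$$\int_Bw^2\le C\delta^2\int_B|\nabla w|^2+C\int_{B\setminus D}w^2.$$
Let $\chi$ be a cutoff supported in this neighbourhood, equal to $1$ near $\partial D$, with $|\nabla\chi|\le C/\delta$. Then
$$\mu(w)^2=\mu(\chi w)^2\le C\Phi(\delta)\Big(\int|\nabla w|^2+\delta^{-2}\int_{\mathbb R^d\setminus D}w^2\Big).$$
Apply this to $w=v(\cdot,t)$ with $\delta=\delta_n$. Cauchy–Schwarz and (6.2) give, for large $n$,
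$$\Big(\int_{J_n}|p_v|\Big)^2\le C\delta_n\Psi(\delta_n)\int_{\mathbb R^d\times J_n}|\nabla v|^2 .$$
Consequently, for intervals $I$ sufficiently far to the right,
$$\mathcal E(I)\le C\sum_{J_n\cap I\ne\emptyset}\delta_n\Psi(\delta_n).\tag{6.3}$$
Since $\Psi(0+)=0$, this implies $e_j\to0$.

Every point of $\partial\Omega$ is regular by Wiener's criterion, because each tooth has positive lower $d$-dimensional density at each of its points. Part (b) now follows from (6.1), (6.3) and Theorem 2. Part (c) follows from (b) and Lemma 7.

### Part (d)

For the unit ball, $\mu=c_0\sigma$, and Rellich's identity gives $c_0^2\sigma(\partial D)=2\alpha^2$. Put $\ell=(\log2)/\pi$. By Theorem 2(c), it suffices to show that
$$\mathcal E(t)\le(2\alpha^2\ell+o(1))\sum_{a_n<t}\delta_n^2,\tag{6.4}$$
with equality when $\delta_{n+1}/\delta_n\to1$.

We use the classical solution for a periodic array of half-lines $K=[0,\infty)\times\mathbb Z$ in the $(b,s)$-plane. Let $\Gamma(\zeta)=\log|\zeta+\sqrt{\zeta^2-1}|$ be the Green function of $\mathbb C\setminus[-1,1]$ with pole at infinity, and set
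$$\omega(b,s)=\pi^{-1}\Gamma(e^{-\pi(b+is)})-\max(-b,0).$$
This function is continuous, vanishes on $K$, and is even and $1$-periodic in $s$. Off $K$, $-\Delta\omega$ is length measure on $\{b=0\}$. On $\Sigma=\mathbb R\times(0,1)$, its gradient is square integrable and decays exponentially in $|b|$. For $b\le0$,
$$\omega=\pi^{-1}\log\big|1+\sqrt{1-e^{2\pi(b+is)}}\big|,$$
so the mean value property gives $\int_0^1\omega(0,s)\,ds=\ell$.

If $\psi$ is smooth on $\overline\Sigma$, has bounded support, and vanishes near $K$, then Green's formula gives
$$\int_0^1\psi(0,s)\,ds=\int_\Sigma\nabla\omega\cdot\nabla\psi.\tag{6.5}$$
Cut $\omega$ off slowly at infinity, truncate it near $K$, and mollify. This produces periodic functions $\psi$ of the above kind with $\nabla\psi\to\nabla\omega$ in $L^2(\Sigma)$ and $\int_0^1\psi(0,s)\,ds\to\ell$. In particular, $\int_\Sigma|\nabla\omega|^2=\ell$.

*Upper bound.* Let $v\in C_c^\infty(\Omega)$ and $\vartheta\in\partial D$. Take a smooth cutoff $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Apply (6.5) to
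$$\psi(b,s)=\chi(\sqrt{\delta_n}\,b)\,v\big((1+\delta_nb)\vartheta,\ a_n+\delta_ns\big).$$
The term containing $\chi'$ carries a factor $O(e^{-c/\sqrt{\delta_n}})$, and $|x|=1+o(1)$ on the support. Integrating in $\vartheta$ and applying Cauchy–Schwarz gives, uniformly in $v$,
$$\Big|\int_{J_n}p_v\Big|\le\big(\sqrt{2\alpha^2\ell}+o(1)\big)\,\delta_n\,\|v\|_{H^1(\mathbb R^d\times J_n)}.$$
Summing over $n$ proves (6.4).

*Lower bound.* Suppose $\delta_{n+1}/\delta_n\to1$. Let $\delta(t)$ and $s(t)$ be piecewise affine, with $\delta(a_n)=\delta_n$ and $s(a_n)=n$. Then $\delta'\to0$ and $\delta s'\to1$. For one of the periodic functions $\psi$ above and large $t$, put
$$v(x,t)=c_0\,\delta(t)\,\psi\big((|x|-1)/\delta(t),\,s(t)\big).$$
This function vanishes near the teeth, and a change of variables gives
$$\delta_n^{-2}\int_{J_n}p_v\to2\alpha^2\int_0^1\psi(0,s)\,ds,\qquad\delta_n^{-2}\|v\|^2_{H^1(\mathbb R^d\times J_n)}\to2\alpha^2\int_\Sigma|\nabla\psi|^2 .$$
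Use $v$, multiplied by a trapezoidal cutoff in $t$, as a test function for $\mathcal E$. The two ends contribute $O(1)$. Both integrals involving $\psi$ can be made arbitrarily close to $\ell$, so equality holds in (6.4). ∎

## 7. Proof of Theorem 3

**(a)** By the Hopf lemma and boundary gradient estimates, $m\asymp\sigma$ on $\partial U$.

By the Vitali covering lemma, there are disjoint balls $B_i=B(X_i,\rho_i/10)$, with $\rho_i=\rho(X_i)$, that are centred in the set $\Omega\cap(\partial D\times(1,\infty))$ and whose dilates $5B_i$ cover it. We have $\rho\asymp\rho_i$ on $5B_i$, so these dilates have bounded overlap. Also, $\int_{\partial D\times(0,\infty)}\rho\,d\sigma$ is finite exactly when $\sum\rho_i^N$ is.

For any finite sum $v=\sum(\rho_i/10-|X-X_i|)^+$, both $\int v\,dm$ and $\|v\|^2$ are comparable to the corresponding sum of the $\rho_i^N$. Hence $\sum\rho_i^N\le C\mathcal E(\infty)$.

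Conversely, uniform fatness implies Hardy's inequality [An1]:
$$\int\frac{v^2}{\operatorname{dist}(\cdot,\mathbb R^N\setminus\Omega)^2}\le C\int|\nabla v|^2\qquad(v\in C_c^\infty(\Omega)).$$
The scaled trace inequality gives
$$\int_{5B_i}|v|\,dm\le C\rho_i^{N/2}\Big(\int_{5B_i}\big(|\nabla v|^2+v^2/\rho^2\big)\Big)^{1/2}.$$
Summing over $i$ yields $\mathcal E((1,\infty))\le C\sum\rho_i^N$.

**(b)** Every point of $\mathbb R^N\setminus\Omega$ lies in a closed half-hyperplane contained in $\mathbb R^N\setminus\Omega$. So the complement is uniformly fat.

The function $q_*(t)=\inf_s(q(s)+|t-s|)$ is $1$-Lipschitz, and $\rho\asymp\min(1,q_*)$ on $\partial U$. Hence the condition in (a) is equivalent to $\int_0^\infty q_*<\infty$, and it implies $q_*\to0$.

It remains to deduce (G) from $q_*\to0$. Given $\varepsilon\in(0,1)$, there is a sequence $s_k\uparrow\infty$ with $s_{k+1}-s_k\le\varepsilon$ and $q(s_k)\le\varepsilon$. Let $v\in H$ vanish on $U\cup\{t<s_1\}$. Apply the one-dimensional Poincaré inequality radially on $\{1<|x|<1+\varepsilon\}$, and in the variable $t$ on $\{|x|\ge1+\varepsilon\}$. This gives $\|v\|_2\le C\varepsilon\|\nabla v\|_2$, which is (G) for small $\varepsilon$. ∎

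## 8. Sharpness of the hypotheses

### Rough cross-sections change the criterion

Fix $\varepsilon\in(0,1]$. In $\mathbb R^2=\mathbb C$, for $R\ge64$, let
$$D=B(0,1)\setminus\Big(\{0\}\cup\bigcup_{k\ge1}\overline B(R^{-k},R^{-k}/2)\Big).$$
This domain has thick complement, so $\phi$ is continuous and $\phi(0)=0$.

Let $b_k$ be the minimum of $\phi$ on $\{|x|=R^{-k}/4\}$. Compare the superharmonic function $\phi$ with a logarithm on the annulus $2R^{-k-1}<|x|<R^{-k}/4$. This gives
$$\phi\ge b_k\frac{\log2}{\log(R/8)}\quad\text{on }\{|x|=4R^{-k-1}\}.$$
A Harnack chain of fixed length then gives $b_{k+1}\ge cb_k/\log R$, with $c$ independent of $R$.

Suppose that $\Psi(\delta)=O(\delta^\varepsilon)$. Testing $\Phi$ with a cutoff gives $\mu(B(0,\delta))=O(\delta^{\varepsilon/2})$. Since $\Delta\phi\le\mu$ and $\phi(0)=0$, the mean of $\phi$ over $\{|x|=\delta\}$ is also $O(\delta^{\varepsilon/2})$. Thus $b_k=O(R^{-k\varepsilon/2})$, which contradicts the previous bound when $R$ is large.

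For such $R$, we can therefore choose $l_k\le2^{-k/\varepsilon}$ with $\Psi(l_k)\ge2^kl_k^\varepsilon$. Build a comb that uses the gap $l_k$ exactly $\lceil2^{-k}l_k^{-1-\varepsilon}\rceil$ times. Then
$$\sum\delta_n=\infty,\qquad\sum\delta_n^{1+\varepsilon}<\infty,\qquad\sum\delta_n\Psi(\delta_n)=\infty.$$
By Theorem 1(a), (M) fails for this comb in $\mathbb R^3$.

### The threshold in (G) cannot be lowered

Take $D=(0,1)$, so that $\alpha=\pi$, and let $l>1$. Form $\Omega$ by joining the strips $(0,1)\times\mathbb R$ and $(1,1+l)\times\mathbb R$ through the windows $\{1\}\times(n,n+1/n)$, $n\ge2$. The inequality in (G) holds with $\beta=\pi/l$, and $\mathcal E(\infty)<\infty$ by Theorem 3(a).

Suppose a majorant $u$ existed. A Harnack chain of length $O(\log n)$ through the $n$th window would give $u(1+l/2,n)\ge cn^{-C}e^{\pi n}$. But a positive harmonic function in a strip of width $l$ is $O(e^{\pi t/l})$ along the midline. So (M) fails, although $\beta$ can be arbitrarily close to $\alpha$.
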